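# Stable kayaking in the Doi–Hess equation and in Q-tensor models throughout the tumbling range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chillingworth, Forest, Lauterbach and Wulff proved that Q-tensor models of sheared nematics have stable kayaking orbits when the strain term is small relative to the vorticity term. We remove the smallness of this ratio and obtain the exact criterion on the whole tumbling range. We then treat the three-dimensional Doi–Hess kinetic equation without closure. On an open interval of concentrations, for every non-spherical molecular shape including thin rods, weak shear produces an exponentially stable kayaking orbit that attracts an open dense set of initial densities. At all large concentrations, tumbling and log-rolling are both stable and the kayaking orbit is unstable.

## 1. Known and new results

Let $V$ be the space of symmetric traceless $3\times3$ matrices, and put

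$$
W=\begin{pmatrix}0&-1&0\\1&0&0\\0&0&0\end{pmatrix},\qquad D=\begin{pmatrix}0&1&0\\1&0&0\\0&0&0\end{pmatrix}.
$$

We consider simple shear with velocity gradient $\omega(W+D)$, $\omega>0$. The **Q-tensor model** on $V$ is

$$
\dot Q=G(Q)+\omega[W,Q]+\beta L(Q)D,\qquad \beta=\xi\omega, \tag{1}
$$

$$
L(Q)D=m_cD+m_l\big(DQ+QD-\tfrac23\operatorname{tr}(DQ)I\big)+m_q\operatorname{tr}(DQ)Q .
$$

The Beris–Edwards model has $(m_c,m_l,m_q)=(\frac23,1,-2)$. As in [1], $G$ is smooth and $SO(3)$-equivariant, and vanishes on $\mathcal O=\{Q_n=a(3nn^T-I):|n|=1\}$, where $0<a<\frac13$. The eigenvalues of $DG$ normal to $\mathcal O$ are $\lambda<0$ (along $Q_n$) and $\mu<0$ (double). Put $\tau_\lambda=\lambda/(\lambda^2+4\omega^2)$ and $\tau_\mu=\mu/(\mu^2+4\omega^2)$.

The **Doi–Hess equation** with Maier–Saupe potential, for a probability density $f(t,m)$ on $S^2$, is

$$
\partial_tf=\nabla\cdot\big(\nabla f-\alpha f\nabla(m\cdot Q[f]m)\big)-\omega\nabla\cdot\big(f\,(Wm+\xi P_mDm)\big). \tag{2}
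$$

Here $Q[f]=\int(mm^T-\frac13I)f$ and $P_m=I-mm^T$. The concentration is $\alpha>0$. The shape parameter satisfies $0<|\xi|\le1$, and $\xi=1$ is Doi's model of thin rods. We work in $H^2(S^2)$.

The *director* $n\in\mathbb{RP}^2$ is the top eigendirection of $Q$. A *kayaking orbit* is a periodic orbit whose director winds around the vorticity axis $e_3$, avoiding both that axis and the shear plane.

### Previous work

The best result I know on stable kayaking is that of Chillingworth, Forest, Lauterbach and Wulff [1, §7]. They fix $\omega$ in (1) and let $\beta\to0$. For Beris–Edwards they find a stable kayaking orbit near $\mathcal O$ if $\tau_\lambda/\tau_\mu>1$, and none if $\tau_\lambda/\tau_\mu<1$. They identify the smallness of $\beta/\omega$, which is the material constant $\xi$, as their key assumption.

For (2), kayaking has long been observed numerically [2–4]. The leading-order director equation in weak flow is due to Kuzuu and Doi [5], and was justified on bounded time intervals in [6]. In the tumbling range its solutions form a continuum of neutrally stable Jeffery orbits. Correspondingly, the weak-shear states described in [7] depend on the initial orientation. Periodic solutions have been constructed for planar models [8, 9]. He, Le Bris and Lelièvre [9] left the periodic long-time behaviour of the Maier–Saupe rigid rod model as an open problem. I know of no earlier proof of an attracting kayaking orbit for (2).

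### Results

Given $|\Lambda|<1$ and real numbers $C_0,C_2$, put

$$
s=\sqrt{1-\Lambda^2},\qquad \Gamma=3C_0-(1+2s)C_2 .
$$

Suppose $C_2\Gamma\ne0$. We say that a system **has portrait $(\Lambda,C_0,C_2)$** if it has a normally hyperbolic attracting invariant manifold, identified with $\mathbb{RP}^2$ by the director, on which the following hold.

1. The point $e_3$ (*log-rolling*) is a hyperbolic equilibrium, repelling if $C_2>0$ and attracting if $C_2<0$.
2. The circle $n_3=0$ (*tumbling*) is a hyperbolic periodic orbit, repelling if $\Gamma>0$ and attracting if $\Gamma<0$.
3. If $C_2\Gamma<0$, there is no other periodic orbit. If $C_2\Gamma>0$, there is exactly one. It is a hyperbolic kayaking orbit, attracting if $C_2>0$ and repelling if $C_2<0$.
4. Every orbit converges to one of these.

The attracting orbits are then exponentially orbitally stable in the full phase space.

**Theorem A.** For (1), put

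$$
\Lambda=\frac{m_c+am_l}{3a}\,\xi,\qquad C_0=-\frac{m_c(m_c+2am_l+6a^2m_q)}{9a^2}\,\tau_\lambda,\qquad C_2=-\frac{(m_c-2am_l)(m_c+4am_l)}{9a^2}\,\tau_\mu .
$$

Let $\mathcal K\subset[0,\infty)\times\mathbb R$ be any compact set of pairs $(\omega,\xi)$ on which $|\Lambda|<1$ and $C_2\Gamma\neq0$. There is $\beta_0>0$ such that (1) has portrait $(\Lambda,C_0,C_2)$ near $\mathcal O$ whenever $(\omega,\xi)\in\mathcal K$ and $0<|\xi\omega|<\beta_0$.

For Beris–Edwards, the numerators in $C_0$ and $C_2$ both equal $\frac49(1-3a)(1+6a)>0$. The criterion for stable kayaking is therefore

$$
\frac{\tau_\lambda}{\tau_\mu}>\frac{1+2\sqrt{1-\Lambda^2}}{3}.
$$

Taking $\mathcal K=\{\omega\}\times[-\xi_0,\xi_0]$ with $\xi_0$ small recovers the main theorem of [1]. Taking $\mathcal K=[0,\omega_0]\times\{\xi\}$ treats a fixed material in weak shear. As $|\Lambda|\to1$ the threshold falls from $1$ to $\frac13$, so stable kayaking also occurs where the criterion of [1] fails.

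To state the kinetic results, put $u=1-m_3^2$ and $y=m_1m_3$. Let $\langle\cdot\rangle$ be the mean for the density proportional to $e^{\eta m_3^2}$, and define

$$
\alpha(\eta)=\frac1{\langle u(1-u)\rangle},\qquad \nu(F)=\alpha(\eta)\langle u(1-u)F\rangle .
$$

The function $\alpha(\eta)$ has a unique critical point $\eta_*>0$. The stable nematic equilibria at rest are $f\propto e^{\eta(m\cdot n)^2}$ with $\eta>\eta_*$ and $\alpha=\alpha(\eta)$; see §4.1.

Let $\mathcal L=\Delta+\eta\nabla(m_3^2)\cdot\nabla$. By symmetry, the mean-zero solution of $-\mathcal Lg=y$ has the form $g=y\,q(u)$. Define

$$
\ell=\frac1{2\eta\,\nu(q)},\qquad r=\frac{\nu(q^2)}{\nu(q)},\qquad J=\frac{\nu(uq)+\nu\big(u(3+2\eta(1-u))q^2\big)}{2\nu(q)},
$$

$$
\delta_0=1-\tfrac32\alpha\big(\langle u^2\rangle-\langle u\rangle^2\big),\qquad \delta_2=1-\tfrac14\alpha\langle u^2\rangle,
$$

$$
C_0=\ell r+\frac{\eta^{-1}+\langle u\rangle+2r-2J}{2\delta_0},\qquad C_2=\ell r-\frac{J-\eta^{-1}}{2\delta_2}. \tag{3}
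$$

**Theorem B.** Let $\eta>\eta_*$, $\alpha=\alpha(\eta)$ and $\Lambda=\xi\ell$, and define $C_0,C_2$ by (3). If $|\Lambda|<1$ and $C_2\Gamma\ne0$, then for all sufficiently small $\omega>0$ equation (2) has portrait $(\Lambda,C_0,C_2)$ near the stable nematic equilibria.

**Theorem C.**

(i) There is an open interval of concentrations containing $\alpha(5)=7.735\ldots$ with the following property. For each $\alpha$ in it, each $0<|\xi|\le1$, and all sufficiently small $\omega>0$, equation (2) has an exponentially orbitally stable kayaking orbit. Its basin of attraction is open and dense in the set of all probability densities in $H^2(S^2)$.

(ii) Fix $0<|\xi|\le1$. For each sufficiently large $\alpha$ and all sufficiently small $\omega>0$, equation (2) has a stable tumbling orbit, a stable log-rolling equilibrium and an unstable kayaking orbit.

The smallness thresholds and the width of the interval in (i) are not estimated. The borderline cases $|\Lambda|=1$ and $C_2\Gamma=0$ are not treated.

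The method combines invariant manifolds with averaging over Jeffery orbits. Such averaging, with symmetry reducing the perturbation to a few scalars, is familiar for single particles [10]. Invariant manifolds were used to find periodic solutions of a Fokker–Planck equation on the circle in [11]. The main additional step here is to obtain the second-order coefficients of (2) from a scalar eigenvalue equation in pure strain.

## 2. Two tools

### 2.1 Invariant manifolds

We use the following standard theorem. See [12] for ordinary differential equations and [13, 14] for semiflows. Smoothness in the parameter is obtained by adjoining it as a variable.

**(IM)** *Consider a smooth ordinary or semilinear parabolic equation depending smoothly on a finite-dimensional parameter $p$. For $p=p_0$, let $\mathcal M$ be a compact connected smooth invariant manifold on which the flow is isometric for some metric. Suppose the linearised flow has a continuous invariant splitting $T\mathcal M\oplus E^s\oplus E^u$, where $E^s$ is exponentially contracted and $E^u$ is finite-dimensional and exponentially expanded. Fix $k$ and a sufficiently small tubular neighbourhood $U$ of $\mathcal M$. Then for $p$ near $p_0$:*

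*(a) If $E^u=0$, the maximal invariant subset of $U$ is a normally hyperbolic attracting manifold. It is the image of an embedding of $\mathcal M$ that is $C^k$ jointly with $p$ and is the identity at $p_0$. Every solution starting in $U$ converges exponentially to a solution on this manifold.*

*(b) In general, the points whose forward orbits stay in $U$ lie in a $C^1$ submanifold of codimension $\dim E^u$.*

Equation (2) is semilinear parabolic, since its right side is $\Delta f$ plus a polynomial map $H^2\to H^1$. By maximality, the manifolds in (a) inherit the symmetries of the equations.

### 2.2 Averaging over Jeffery orbits

For $E,F\in V$ put

$$
E_\perp=P_nEP_n+\tfrac12(n\cdot En)P_n,\qquad T_0(E,F)=(n\cdot En)P_nFn,\qquad T_2(E,F)=E_\perp Fn .
$$

Thus $T_0(E,F)$ and $T_2(E,F)$ are vector fields on $\mathbb{RP}^2$. Let $D'=\frac12[W,D]=\operatorname{diag}(-1,1,0)$.

**Lemma 1.** Let $(\Lambda,C_0,C_2)$ range over a compact subset of $\{|\Lambda|<1,\ C_2\Gamma\ne0\}$. Let $N$ range over a bounded subset of the span of $P_nD'n$, $T_0(D',D)$ and $T_2(D',D)$. Let $R$ be a vector field equivariant under the half-turn about $e_3$. If $\varepsilon>0$ and $\|R\|_{C^3}$ are small enough, uniformly in these data, then

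$$
\dot n=Wn+\Lambda P_nDn+\varepsilon\Big(-\tfrac32C_0T_0(D,D)+C_2T_2(D,D)+N+R\Big) \tag{4}
$$

has properties 1–4.

*Proof.* The fixed set of the half-turn in $\mathbb{RP}^2$ consists of $e_3$ and the circle $n_3=0$, so both are invariant. In the chart $x=(n_1,n_2)/n_3$, a field $P_nMn$ with $M=\operatorname{diag}(M',0)$ becomes the linear field $M'x$. Introduce coordinates by

$$
x=\tan\vartheta\,\big(\sqrt{1-\Lambda}\cos\varphi,\ \sqrt{1+\Lambda}\sin\varphi\big),\qquad z=\sin^2\vartheta .
$$

Then (4) lifts to a $C^2$ field on the closed annulus $0\le\vartheta\le\pi/2$, tangent to its boundary. For $\varepsilon=0$ it is $\dot\vartheta=0$, $\dot\varphi=s$.

The derivatives of $\log\tan\vartheta$ along $P_nD^2n$, $P_nDn$ and $P_nD'n$ are $1$, $s^{-1}\sin2\varphi$ and $-\cos2\varphi$ respectively. Moreover

$$
n\cdot Dn=\frac{sz\sin2\varphi}{1-\Lambda z\cos2\varphi},\qquad T_2(D,D)=P_nD^2n-\tfrac12T_0(D,D).
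$$

The reflection $n_2\mapsto-n_2$ reverses $D$ and fixes $D'$, so the $\vartheta$-components of $T_j(D',D)$ are odd in $\varphi$. Hence the $\vartheta$-component of $N$ has mean zero.

The mean of $\sin^2\psi/(1-k\cos\psi)$ is $1/(1+\sqrt{1-k^2})$ for $|k|<1$. The return map $\Pi$ to $\varphi=0$ therefore satisfies

$$
\Pi(\vartheta)-\vartheta=\frac{2\pi\varepsilon}{s}\Big(\sin\vartheta\cos\vartheta\,\Psi(\sin^2\vartheta)+O(\varepsilon+\|R\|_{C^3})\Big)
$$

in $C^1[0,\pi/2]$, where

$$
\Psi(z)=C_2-\frac{3C_0+C_2}{2}\cdot\frac{z}{1+\sqrt{1-\Lambda^2z^2}} .
$$

The last fraction has positive derivative on $[0,1]$. Also $\Psi(0)=C_2$ and $\Psi(1)=-\Gamma/(2+2s)$. Thus $\sin\vartheta\cos\vartheta\,\Psi$ has simple zeros at both endpoints. It has one interior zero, which is simple, if $C_2\Gamma>0$, and none otherwise.

Since $\Pi$ fixes both endpoints, the $C^1$ estimate gives the same count for its fixed points and determines the sign of $\Pi'-1$ at each. Finally, $\Pi$ is increasing, so all its orbits converge. ∎

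The proof also locates the kayaking orbit. Put $w=2C_2/(3C_0+C_2)$ and $z_*=2w/(1+\Lambda^2w^2)$, so that $\Psi(z_*)=0$. In Theorems A and B the director orbit approaches the Jeffery orbit

$$
\frac{n_1^2}{1-\Lambda}+\frac{n_2^2}{1+\Lambda}=\frac{z_*}{1-z_*}\,n_3^2,
$$

and its period is asymptotic to $2\pi/(\omega s)$.

The range $|\Lambda|<1$ is sharp up to its endpoints. If $|\Lambda|>1$, then $W+\Lambda D$ has three distinct real eigenvalues. Its projective flow is Morse–Smale without periodic orbits, and so are all small perturbations.

## 3. Proof of Theorem A

Write $V=V_0\oplus V_1\oplus V_2$, where rotations about $n$ act on $V_j$ with weight $j$, and let $p_j$ be the orthogonal projections. Then $V_1=T_{Q_n}\mathcal O$ and $p_2E=E_\perp$. Both $DG(Q_n)$ and $L(Q_n)$ preserve this splitting. On $V_0$ and $V_2$ the former acts by $\lambda_0=\lambda$ and $\lambda_2=\mu$, and the latter by

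$$
l_0=m_c+2am_l+6a^2m_q,\qquad l_2=m_c-2am_l .
$$

For $\beta=0$ the flow is that of $G$ composed with a rigid rotation. So (IM) applies to $\mathcal O$ for every $\omega$, including $\omega=0$. By compactness and local uniqueness, it applies uniformly for bounded $\omega$. Parametrise the perturbed manifold by its director:

$$
Q=Q_n+\beta v(n,\omega)+O(\beta^2),\qquad v\in V_0\oplus V_2 .
$$

All remainders in this section are uniform in $C^3$ for bounded $\omega$.

To find $v$, take the solution on this manifold with director $n$ at $t=0$. In the frame rotating with $e^{\omega tW}$ it satisfies

$$
\dot{\tilde Q}=G(\tilde Q)+\beta L(\tilde Q)(D\cos2\omega t-D'\sin2\omega t).
$$

The normal components $w_j=p_j\partial_\beta\tilde Q|_{\beta=0}$, $j=0,2$, are rotated values of $p_jv$, so they are bounded for $t\le0$. They solve

$$
\dot w_j=\lambda_jw_j+l_jp_j(D\cos2\omega t-D'\sin2\omega t).
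$$

Integrating from $-\infty$ to $0$ gives

$$
p_jv=l_j\,p_j\,\frac{-\lambda_jD+2\omega D'}{\lambda_j^2+4\omega^2}. \tag{5}
$$

Let $\chi$ be the top eigenvalue of $Q$. Differentiating $Qn=\chi n$ gives $\dot n=(\chi-Q)^{-1}P_n\dot Qn$, with the inverse taken on $n^\perp$. The half-turn about $n$ fixes $Q$, hence also $G(Q)$, so $P_nG(Q)n=0$. We obtain the exact equation

$$
\dot n=\omega Wn+\beta\big[(m_c+2m_l\chi)(\chi-Q)^{-1}-m_l\big]P_nDn .
$$

On $n^\perp$ we have $\chi-Q=\frac32\chi-Q_\perp$. Substituting $\chi=2a+\beta\,n\cdot vn+O(\beta^2)$ and $Q_\perp=\beta v_\perp+O(\beta^2)$ yields

$$
\dot n=\omega Wn+\beta\frac{m_c+am_l}{3a}P_nDn+\beta^2\Big(-\frac{m_c}{6a^2}T_0(v,D)+\frac{m_c+4am_l}{9a^2}T_2(v,D)\Big)+O(\beta^3).
$$

Insert (5) and rescale time by $\omega$. The result is (4) with the stated coefficients, with $N$ bounded, $R=O(\beta)$ and $\varepsilon=\beta^2/\omega=\xi\beta$. Since $\xi$ is bounded on $\mathcal K$, Lemma 1 applies uniformly. ∎

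## 4. Proof of Theorem B

### 4.1 Equilibria at rest

The equilibria for $\omega=0$ are the solutions of $f\propto e^{\alpha m\cdot Q[f]m}$. They are all axisymmetric [15, 16]. So they have the form $f\propto e^{\eta(m\cdot n)^2}$ with $\eta=\alpha S(\eta)$, where $S=1-\frac32\langle u\rangle$. Their stability is known [6, 7]; we include the facts we need.

For a diagonal matrix $B$, let $\langle\cdot\rangle_B$ be the mean for the density $f_B\propto e^{m\cdot Bm}$. Integrating $(m_3\partial_1-m_1\partial_3)(yf_B)$ over the sphere gives

$$
\langle m_3^2-m_1^2\rangle_B=2(B_{33}-B_{11})\langle y^2\rangle_B . \tag{6}
$$

In particular $S=\eta\langle u(1-u)\rangle$. The equilibrium condition is therefore $\eta=0$ or $\alpha=\alpha(\eta)$.

Put $F(\eta)=1/\alpha(\eta)$ and $w=u(1-u)-F$. Then $F'=-\langle uw\rangle$ and $F''=\langle(u-\langle u\rangle)^2w\rangle$. At a critical point $w$ is orthogonal to $1$ and $u$, so $F''=-\langle w^2\rangle<0$. Also $F(0)=\frac2{15}$, $F'(0)=\frac4{315}$ and $F(\pm\infty)=0$. Hence there is $\eta_*>0$ such that $\alpha'$ has the sign of $\eta-\eta_*$.

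Differentiating $\eta=\alpha S$ gives $\delta_0=S\alpha'$. Thus $\delta_0>0$ for $\eta>\eta_*$ and for $\eta<0$. The quantity $\alpha\langle u^2\rangle=\nu(u/(1-u))$ is strictly decreasing in $\eta$ and equals $4$ at $\eta=0$. Thus $\delta_2$ has the sign of $\eta$.

For a perturbation $f_B(1+\psi)$ of an equilibrium, with $\langle\psi\rangle_B=0$, the linearised equation is

$$
\partial_t\psi=\mathcal L_BH\psi,\qquad \mathcal L_B=f_B^{-1}\nabla\cdot(f_B\nabla\,\cdot\,),\qquad H\psi=\psi-\alpha\,m\cdot Q[f_B\psi]m, \tag{7}
$$

where $H\psi$ is taken modulo constants. The operator $\mathcal L_BH$ has compact resolvent. It is self-adjoint for the inner product $\langle\psi\,(-\mathcal L_B)^{-1}\tilde\psi\rangle_B$, and its quadratic form is $-\langle\psi H\psi\rangle_B$.

The operator $H$ is the identity on the orthogonal complement of the quadratic functions. On the quadratic functions of weights $0,1,2$ its eigenvalues are $\delta_0$, $1-2\alpha\langle y^2\rangle=0$ and $\delta_2$. At the isotropic state they all equal $1-2\alpha/15$ instead. We conclude:

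- For $\eta>\eta_*$, the manifold of nematic equilibria satisfies (IM) with $E^u=0$.
- For $\alpha>15/2$, the only other equilibria are the isotropic state and one manifold with $\eta<0$. They satisfy (IM) with $\dim E^u=5$ and $2$ respectively.

### 4.2 The form of the reduced equation

Replace $(\omega W,\omega\xi D)$ in (2) by an arbitrary small pair $(\Omega,E)\in\mathfrak{so}(3)\times V$. Parametrise the invariant manifold by its director as $f=K(n;\Omega,E)$, and write the flow on it as $\dot n=X(n;\Omega,E)$. Both $K$ and $X$ are equivariant under simultaneous rotation of all arguments.

If $[\Omega,E]=0$, the rotations $e^{t\Omega}$ commute with the flow for $(0,E)$, and composing the two gives the flow for $(\Omega,E)$. Hence

$$
X(n;\Omega,E)=\Omega n+X(n;0,E)\qquad\text{whenever }[\Omega,E]=0. \tag{8}
$$

Each Taylor coefficient of $X$ is determined by its value at $e_3$. That value is a map into $T_{e_3}\mathbb{RP}^2\cong V_1$, equivariant under the stabiliser $O(2)$. We have $V=V_0\oplus V_1\oplus V_2$ and $\mathfrak{so}(3)=\mathrm{sgn}\oplus V_1$. Among products of two of these summands, $V_1$ occurs only in $V_0\otimes V_1$, $\mathrm{sgn}\otimes V_1$ and $V_2\otimes V_1$, once in each.

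It follows that the term linear in $E$ is a multiple of $P_nEn$, and the term quadratic in $E$ is a combination of $T_0(E,E)$ and $T_2(E,E)$. The mixed term lies in a three-dimensional space, so it has the form

$$
a_1P_n\Omega En+a_2P_nE\Omega n+a_3(n\cdot En)\Omega n .
$$

For the commuting pair $\Omega=W$, $E=\operatorname{diag}(1,1,-2)$, this equals $(a_1+a_2+a_3(1-3n_3^2))Wn$. By (8), $a_3=0$ and $a_2=-a_1$. The same evaluation, together with $P_n[\Omega,E]n\not\equiv0$, shows that the three displayed terms are independent. Therefore

$$
X=\Omega n+c\,P_nEn+c_0T_0(E,E)+c_2T_2(E,E)+a_1P_n[\Omega,E]n+O\big((|\Omega|+|E|)^3\big). \tag{9}
$$

By Lemma 1, the value of $a_1$ will not matter.

### 4.3 The coefficients

**Lemma 2.** In (9), $c=\ell$, $c_0=-\frac32\ell C_0$ and $c_2=\ell C_2$.

*Proof.* Take $\Omega=0$ and $E=\operatorname{diag}(b-\frac d2,\,-b-\frac d2,\,d)$, and put $\gamma=E_{11}-E_{33}=b-\frac32d$. By symmetry under the coordinate half-turns, $e_3$ is a zero of $X$ with diagonal linearisation. By (9), its eigenvalue in the direction $e_1$ is

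$$
\sigma=\gamma(c+c_0d+c_2b)+O(|E|^3). \tag{10}
$$

We now compute $\sigma$ from the kinetic equation.

*The steady state.* Since $P_mEm=\frac12\nabla(m\cdot Em)$, the steady state $K(e_3;0,E)$ is $f_B$, where $B=\alpha Q[f_B]+\frac12E$ is diagonal. Write

$$
m\cdot Bm=(\eta+\theta)m_3^2+\zeta(m_1^2-m_2^2)+\text{const}.
$$

The equation for $B$ reads

$$
\eta+\theta=\alpha\big(1-\tfrac32\langle u\rangle_B\big)+\tfrac34d,\qquad \zeta=\tfrac\alpha2\langle m_1^2-m_2^2\rangle_B+\tfrac12b .
$$

Hence

$$
\theta=\frac{3d}{4\delta_0}+O(|E|^2),\qquad \zeta=\frac b{2\delta_2}+O(|E|^2). \tag{11}
$$

Also $\alpha\langle m_3^2-m_1^2\rangle_B=B_{33}-B_{11}+\gamma/2$, so (6) gives

$$
2\alpha\langle y^2\rangle_B=1+\frac{\gamma}{2(\eta+\theta-\zeta)}. \tag{12}
$$

*The eigenvalue.* The linearisation at $f_B$ is still (7). The tangent vector $\partial_{n_1}K=f_B\psi$ is an eigenfunction with eigenvalue $\sigma$. It is odd under the half-turns about $e_1$ and $e_3$, so $m\cdot Q[f_B\psi]m=2\langle y\psi\rangle_B\,y$. For small $\sigma$, the operator $\sigma-\mathcal L_B$ is invertible on mean-zero functions, and we get

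$$
\psi=2\alpha\langle y\psi\rangle_B\,(\sigma-\mathcal L_B)^{-1}(-\mathcal L_B)y .
$$

In particular $\langle y\psi\rangle_B\ne0$. Put $k_j(B)=\langle y(-\mathcal L_B)^{-j}y\rangle_B$. Pairing with $y$, expanding the resolvent and using (12) gives

$$
\sigma k_1(B)-\sigma^2k_2(B)+O(\sigma^3)=\frac{\gamma}{4\alpha(\eta+\theta-\zeta)}. \tag{13}
$$

At $E=0$ we have $k_1=\nu(q)/(2\alpha)>0$ and $k_2/k_1=r$.

*The variation of $k_1$.* We have $k_1(B)=\max_\phi\langle2y\phi-|\nabla\phi|^2\rangle_B$, attained at $\phi=g$ when $E=0$. Moreover $2yg-|\nabla g|^2=yg-\frac12\mathcal L(g^2)$. The derivative of $k_1$ when $m\cdot Bm$ varies in a direction $v$ is therefore

$$
\langle(v-\langle v\rangle)yg\rangle-\tfrac12\langle g^2\mathcal Lv\rangle .
$$

Put $\kappa=3+2\eta(1-u)$. Direct calculation gives

$$
-\tfrac12\mathcal L(m_1^2-m_2^2)=\kappa\,(m_1^2-m_2^2),\qquad -\tfrac12\mathcal L(m_3^2)=2-\kappa u .
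$$

Against the weight $y^2$, the azimuthal mean of $m_1^2-m_2^2$ is $u/2$. Consequently

$$
\partial_\zeta\log k_1=J,\qquad \partial_\theta\log k_1=\langle u\rangle+2r-2J .
$$

Solving (13) to second order now gives

$$
\sigma=\ell\gamma\Big[1-\theta\big(\eta^{-1}+\langle u\rangle+2r-2J\big)-\zeta\big(J-\eta^{-1}\big)+\ell r\gamma\Big]+O(|E|^3).
$$

By (11) and (3), this is $\ell\gamma(1-\frac32C_0d+C_2b)+O(|E|^3)$. Comparison with (10) proves the lemma. ∎

Now put $(\Omega,E)=\omega(W,\xi D)$ in (9) and rescale time by $\omega$. We obtain (4) with $\Lambda=\xi\ell$, $\varepsilon=\omega\xi^2\ell$, $R=O(\omega)$, and $N$ a fixed multiple of $P_nD'n$. Lemma 1 proves Theorem B. ∎

## 5. The signs of the coefficients

Define $A$ by $-\mathcal L(y\,p(u))=y\,Ap$, so that $Aq=1$. Explicitly,

$$
Ap=-4u(1-u)p''+\big(14u-8+4\eta u(1-u)\big)p'+\big(6+2\eta(1-2u)\big)p,
$$

and hence

$$
Au^j=-4j(j+1)u^{j-1}+\big[(2j+2)(2j+3)+2\eta(2j+1)\big]u^j-4\eta(j+1)u^{j+1}. \tag{14}
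$$

The probability measure $\nu$ has density proportional to $u\sqrt{1-u}\,e^{-\eta u}$ on $[0,1]$. Write $\nu_j=\nu(u^j)$. We need two properties of $A$.

First, $A$ is symmetric in $L^2(\nu)$. Keeping only the azimuthal derivative of $yp$ gives

$$
\nu(pAp)=2\alpha\langle|\nabla(yp)|^2\rangle\ge\nu(p^2). \tag{15}
$$

Second, if a polynomial $p$ satisfies $Ap\ge1$ on $[0,1]$, then $0\le q\le p$. This is the maximum principle for $\mathcal L$ on $\{m_1>0,\ m_3>0\}$, on whose boundary $yq$ and $yp$ vanish.

**Lemma 3.** At $\eta=5$ we have $\ell<1$ and $C_0>C_2>0$.

*Proof.* Let

$$
Z=\int_0^1e^{5x^2}dx=\sum_{k\ge0}\frac{5^k}{k!\,(2k+1)}=17.17215777\ldots
$$

The terms with $k>25$ sum to less than $10^{-9}$. Integration by parts gives $1-\langle u\rangle=(e^5/Z-1)/10$. Using $\alpha=5/S$ and $\langle u^2\rangle=\langle u\rangle-1/\alpha$, we find

$$
\langle u\rangle=0.2357337\ldots,\qquad \alpha=7.735156\ldots,\qquad 0.409<\delta_0<0.410,\qquad 0.794<\delta_2<0.795 .
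$$

In particular $5>\eta_*$.

Integrating the derivative of $u^{j+2}(1-u)^{3/2}e^{-5u}$ gives

$$
5\nu_{j+2}=(j+\tfrac{17}2)\nu_{j+1}-(j+2)\nu_j\quad(j\ge-1),\qquad \nu_{-1}=\alpha(1-\langle u\rangle),\quad \nu_0=1 .
$$

This yields $\nu_1=0.31765623$ to within $10^{-8}$. The recurrence amplifies that error by a factor less than $300$ up to $\nu_{10}$. Hence the following values are correct to within $10^{-5}$.

| $j$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\nu_j$ | .31766 | .14002 | .07544 | .04640 | .03129 | .02254 | .01706 | .01341 | .01085 | .00899 |

The bounds below allow for these errors.

*Lower bound.* For $p=4+u+4u^2$, formula (14) gives $Ap=56-126u+328u^2-240u^3$. The table gives $\nu(p)>4.877$ and $\nu(pAp)<213.2$. By Cauchy–Schwarz for the form (15),

$$
\nu(q)\ge\frac{\nu(p)^2}{\nu(pAp)}>0.1115 .
$$

Thus $\ell<0.9$. Since $\nu(q^2)\ge\nu(q)^2$, we also have $r>0.1115$ and $\ell r\ge0.1$.

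*Upper bound.* For $\bar p=1.753+0.898u+1.16u^2-0.6u^3+1.2u^4$, formula (14) gives the exact identity

$$
A\bar p=19.664+1.2\,(1-u)(1-2u)^2(1-5u)^2 .
$$

So $0\le q\le\bar p/19.664$. The table gives $\nu(u\bar p)<0.78$ and $\nu\big(u(13-10u)\bar p^{\,2}\big)<15.42$. Therefore

$$
J<\frac1{0.223}\Big(\frac{0.78}{19.664}+\frac{15.42}{19.664^2}\Big)<0.357 .
$$

*Conclusion.* By (3), $C_2>0.1-0.157/1.588>0$. Furthermore

$$
2(C_0-C_2)=\frac{0.2+\langle u\rangle+2r-2J}{\delta_0}+\frac{J-0.2}{\delta_2}.
$$

The right side decreases with $J$, so it exceeds $-0.056/0.409+0.157/0.795>0$. ∎

**Lemma 4.** As $h=1/\eta\to0^+$, we have $\ell=1-h+O(h^2)$, and both $C_0$ and $C_2$ equal $-\frac12h^2+O(h^3)$.

*Proof.* Laplace's method gives $\nu_j=O(h^j)$ and

$$
\nu_1=2h-h^2,\qquad \nu_2=6h^2,\qquad \langle u\rangle=h+\tfrac12h^2,\qquad \langle u^2\rangle=2h^2,
$$

each up to $O(h^3)$. Hence $\delta_0=1-\frac32h+O(h^2)$ and $\delta_2=1-\frac12h+O(h^2)$.

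Put $\hat q=2\eta q$ and $\hat A=\frac h2A$, so that $\hat A\hat q=1$. By (14),

$$
\hat Au^j=(2j+1)u^j-2(j+1)u^{j+1}+h(j+1)\big((2j+3)u^j-2ju^{j-1}\big).
$$

The equation $\hat Ap=1$ has a formal power series solution in $(u,h)$, obtained by induction on the power of $h$ and then on the power of $u$. It begins $1+\frac23u-\frac13h$.

Let $p$ be its truncation at total degree 3. Since $\hat A$ does not lower total degree, $\|\hat Ap-1\|_{L^2(\nu)}=O(h^4)$. By (15), $\|\hat q-p\|_{L^2(\nu)}=O(h^3)$. It follows that

$$
\nu(\hat q)=1+h+O(h^2),\qquad \nu(\hat q^2)=1+2h+O(h^2),
$$

$$
\nu(u\hat q)=2h+\tfrac73h^2+O(h^3),\qquad \nu\big(u(1-u+\tfrac32h)\hat q^2\big)=2h+\tfrac83h^2+O(h^3).
$$

So $\ell=1-h+O(h^2)$. Up to $O(h^3)$, we also get $\ell r=\frac12h$, $2r=h+h^2$ and $J=2h+\frac12h^2$. Substitution in (3) finishes the proof. ∎

For fixed $\xi$, the borderline cases omitted from Theorem B occur only at a discrete set of $\eta\in(\eta_*,\infty)$. Indeed, they are zeros of $\xi^2\ell^2-1$, of $C_2$, or of $(3C_0-C_2)^2-4(1-\xi^2\ell^2)C_2^2$. These functions are real-analytic in $\eta$, and by Lemma 4 none vanishes identically.

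## 6. Proof of Theorem C

For large $\eta$, Lemma 4 gives $|\Lambda|<1$, $C_2<0$ and

$$
\Gamma=-\big(1-\sqrt{1-\xi^2}\big)h^2+o(h^2)<0 .
$$

Theorem B proves (ii).

For (i), the inequalities of Lemma 3 and $\alpha>15/2$ persist on an open interval around $\eta=5$. There, for every $0<|\xi|\le1$, we have $|\Lambda|<1$, $C_2>0$ and $\Gamma\ge3(C_0-C_2)>0$. Theorem B gives a stable kayaking orbit, and shows that log-rolling and tumbling are hyperbolic and unstable. The basin of the kayaking orbit is open. It remains to show that it is dense.

**Step 1: every solution eventually stays near one component of the set of equilibria at rest.** Mass and positivity are preserved, so $Q[f]$ is bounded. Thus $f$ solves a linear Fokker–Planck equation whose drift is bounded in every $C^k(S^2)$, uniformly for $\omega\le1$. Solutions are therefore global. By parabolic smoothing and Harnack's inequality, for $t\ge1$ they lie in a fixed compact set $\mathcal C\subset H^2$ of strictly positive densities, and $\|\partial_tf\|_{H^2}$ is uniformly bounded.

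Put

$$
\mathcal F=\int f\log f-\frac\alpha2|Q[f]|^2,\qquad \mathcal I=\int f\,\big|\nabla(\log f-\alpha\,m\cdot Q[f]m)\big|^2 .
$$

Both are continuous on $\mathcal C$. Since $|Wm+\xi P_mDm|\le2$,

$$
\dot{\mathcal F}\le-\mathcal I+2\omega\sqrt{\mathcal I}\le-\tfrac12\mathcal I+2\omega^2. \tag{16}
$$

By §4.1, the zero set of $\mathcal I$ has three components $\mathcal Z_1,\mathcal Z_2,\mathcal Z_3$, and $\mathcal F$ is constant on each.

Choose $\rho$ so small that the $\rho$-neighbourhoods $U_i$ of the $\mathcal Z_i$ are disjoint and (IM) applies to them. By (16) and the bound on the speed, there is $c_1>0$, independent of small $\omega$, such that every passage from distance $\rho/2$ to distance $\rho$ lowers $\mathcal F$ by at least $c_1$.

Next choose $\rho'<\rho/2$ so that $|\mathcal F-\mathcal F(\mathcal Z_i)|<c_1/2$ on the closed $\rho'$-neighbourhood $U_i'$ of $\mathcal Z_i$ in $\mathcal C$. For small $\omega$, (16) bounds $\dot{\mathcal F}$ above by a negative constant outside $\bigcup U_i'$. So every solution visits $\bigcup U_i'$ at arbitrarily large times.

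If a solution leaves $U_i'$, exits $U_i$, and next enters $U_j'$, then $\mathcal F(\mathcal Z_j)<\mathcal F(\mathcal Z_i)$. This can happen at most twice. Hence the solution eventually stays in one $U_i$.

**Step 2: the exceptional initial data form a meagre set.** Suppose a solution does not converge to the kayaking orbit. By Step 1 and Theorem B, it either stays near one of the two unstable components $\mathcal Z_i$, or converges to log-rolling or tumbling. By (IM)(b), at some integer time $k$ it lies in one of four fixed $C^1$ submanifolds of positive finite codimension.

Let $\Phi^k$ be the time-$k$ map on the strictly positive densities. These form an open subset of the affine Hilbert space $\{f\in H^2:\int f=1\}$. The variational equation has the form $\dot w=\Delta w+\mathcal B(t)w$, with $\mathcal B(t):H^2\to H^1$ uniformly bounded on $[0,k]$. After time reversal, solutions of the adjoint equation satisfy

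$$
\|\dot v-\Delta v\|_{H^{-2}}\le C\|v\|_{H^{-1}} .
$$

By the backward uniqueness theorem for this differential inequality [17], a solution that vanishes at the final time vanishes identically. So the adjoint of $D\Phi^k$ is injective, and $D\Phi^k$ has dense range.

A map whose derivative has dense range is transverse to every submanifold of finite codimension. The preimages of the four submanifolds under $\Phi^k$ are therefore submanifolds of positive codimension, and so are nowhere dense. By Baire's theorem, the complement of their union over $k$ is dense among the strictly positive densities. Those are dense among all probability densities in $H^2$. This proves (i). ∎
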